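\documentclass{appolb}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\Mmax}{M_{\mathrm{max}}}
\newcommand{\MOV}{M_{\mathrm{OV}}}
\newcommand{\Rc}{R_{\mathrm{c}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Comparison Theorem for Compact Stars and the Many-flavor Limit of the Kaluza\,--\,Klein Maximum Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a comparison theorem for relativistic stars: if two pressures agree at low density and their ratio is non-decreasing in the chemical potential, then the maximum masses are ordered. We apply it to Kaluza\,--\,Klein fermion stars with $d$ extra dimensions of radius $\Rc$ and maximal excitation number $n$. Without interaction, the maximum mass $\Mmax$ never exceeds the Oppenheimer\,--\,Volkoff value, and equals it exactly up to a threshold radius. For every finite $n\geq1$ it is not monotonic in $\Rc$, because its large-$\Rc$ plateau is approached from below. For the full tower it decays as $\Rc^{-\min(d,3)/2}$. With a linear repulsive potential, the many-flavor limit is instead the maximum mass of a polytrope.
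\end{abstract}

\section{Introduction}
\label{sec:intro}

Cold matter at several times the nuclear density is beyond the reach of lattice calculations and collider experiments, so compact stars are our main source of information on it. Their maximum mass is especially sensitive to the degrees of freedom that enter the equation of state (EoS). Compactified extra dimensions~\cite{KK} supply a whole tower of such states, which can be read as hadron flavors.

Karsai {\it et al.}~\cite{Karsai} integrated the Tolman\,--\,Oppenheimer\,--\,Volkoff (TOV) equation for a non-interacting tower with one extra dimension, $n\leq10$ and $\Rc\leq10$~fm. They reported that $\Mmax$ saturates at $0.7M_\odot$ for small $\Rc$, and falls to an $n$-dependent plateau as $\Rc$ grows. Horv\'ath {\it et al.} added a repulsive potential~\cite{Horvath1} and further dimensions~\cite{Horvath2}, and saw an effect only for $\Rc\gtrsim0.2$~fm. Earlier, Kan and Shiraishi~\cite{Kan} found decreasing masses in a model where the radius varies inside the star. These results are all numerical.

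Even the familiar rule that softening lowers $\Mmax$ is difficult to prove. Rhoades and Ruffini~\cite{RR} argued that the stiffest causal EoS gives the largest mass, but Hartle~\cite{Hartle} noted that their variational argument is incomplete. Sun and Lattimer~\cite{Sun} recently addressed this gap by optimal control theory, with the sign of the switching function found numerically.

Here we give a criterion that orders the maximum masses of two general EoS (Theorem~\ref{th:comp}). With it and the estimates that accompany it, we derive the behavior of $\Mmax(n,\Rc)$ in any number of extra dimensions (Theorems~\ref{th:sat}--\ref{th:int}). This proves the two saturations of Ref.~\cite{Karsai}, corrects the monotonic trend stated there, and reaches $n=\infty$. The few decimal values below rest on constants quoted from the literature, and no proof uses them.

\section{Degrees of Freedom and the Stellar Equations}
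\label{sec:model}

We use the model of Refs.~\cite{Karsai,Horvath1,Horvath2}, in which $\Rc$ is constant and the four-dimensional TOV equation holds. We set $\hbar=c=1$ and measure particle energies in units of the ground-state mass $\widehat m$. Stellar masses and radii are measured in units of $G^{-3/2}\widehat m^{-2}$ and $G^{-1/2}\widehat m^{-2}$. With $\lambda=\widehat m\Rc$, the spectrum is
\begin{equation}
m_j^2=1+|j|^2/\lambda^2,\qquad j\in\{0,\dots,n\}^d,\qquad 0\leq n\leq\infty .
\label{eq:spec}
\end{equation}
At zero temperature and common chemical potential $\mu$, the number density, pressure and energy density are
\begin{equation}
\rho=\frac1{3\pi^2}\sum_j(\mu^2-m_j^2)_+^{3/2},\qquad
p=\int_1^\mu\rho\,d\mu',\qquad \ve=\mu\rho-p ,
\label{eq:eos}
\end{equation}
where $t_+=\max(t,0)$. For this gas $p\leq\ve/3$.

As in Ref.~\cite{Lindblom}, we describe a general EoS by the variable $h=\ln\mu$, so that
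\begin{equation}
\frac{dp}{dh}=\ve+p,\qquad \kappa(h):=\frac{d\ln p}{dh}=1+\frac{\ve}{p}=\frac{\mu\rho}{p}.
\end{equation}
We call an EoS \emph{admissible} if $\ve(h)$ is non-decreasing and locally Lipschitz, $\ve=p=0$ for $h\leq0$, $p\leq\ve$, and
\begin{equation}
\ve(h)\geq Ah^\nu\quad\text{on }[0,1]\quad\text{for some }A>0,\ \nu<3 .
\label{eq:low}
\end{equation}
The EoS~\eqref{eq:eos} is admissible, with $\nu=3/2$, for any spectrum that has lowest mass $1$ and finitely many states below each energy.

The star with central value $\chi>0$ is the regular solution of
\begin{equation}
\frac{d\cM}{dr}=4\pi r^2\ve,\qquad
\frac{dh}{dr}=-\frac{\cM+4\pi r^3p}{r(r-2\cM)},
\label{eq:tov}
\end{equation}
with $\cM(0)=0$ and $h(0)=\chi$. Its radius is defined by $h(R)=0$, its mass is $M(\chi)=\cM(R)$, and $\Mmax=\sup_\chi M(\chi)$. Multiplying $p$ and $\ve$ by a constant $g$ divides all masses and radii by $\sqrt g$. Thus $N$ flavors of equal mass $m$ have the known maximum mass $\MOV/(\sqrt N m^2)$, see {\it e.g.} Ref.~\cite{Narain}. Here $\MOV$ is the one-flavor value, about $0.7M_\odot$ for neutrons~\cite{OV}.

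We use Bondi's variables $x=\cM/r$ and $y=4\pi r^2p$~\cite{Bondi}, and two standard facts. They hold whenever $p\geq0$ and $\ve\geq0$ is non-decreasing and locally Lipschitz.

First, the regular solution exists, is unique, and obeys Buchdahl's bound at every radius~\cite{Buchdahl,Rendall}. Since $\ve$ does not increase outwards, $w=\cM/r^3$ is non-increasing and $w\geq4\pi\ve/3$. For $p\leq\ve$ we therefore have
\begin{equation}
0\leq x\leq4/9,\qquad 0\leq y\leq3x .
\label{eq:box}
\end{equation}

Second, Eq.~\eqref{eq:tov} is the Volterra equation $dh/dr=-r(w+4\pi p)/(1-2r^2w)$ with $w=4\pi\int_0^1t^2\ve(h(tr))\,dt$, and its denominator is at least $1/9$. On a bounded range of $r$, Gronwall's inequality gives for two stars
\begin{equation}
|h-\tilde h|+|\cM-\tilde\cM|\leq C\left(|\chi-\tilde\chi|+\sup|\ve-\tilde\ve|+\sup|p-\tilde p|\right).
\label{eq:cont}
\end{equation}
The suprema run over the values of $h$ that occur. The constant $C$ depends on the range of $r$, on upper bounds for both EoS, and on the Lipschitz constants of one of them. As $dh/dr<0$ for $r>0$, the values of $r$ and $\cM$ at a given level of $h$, in particular $R$ and $M$, depend continuously on $\chi$ and on the EoS.

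We also need explicit bounds. Finiteness of the radius under condition~\eqref{eq:low} is known~\cite{Ramming}.

\begin{lemma}\label{le:est}
For an admissible EoS every star has a finite radius, satisfies $x\leq2(\chi-h)$, and
\begin{equation}
\frac{3}{4\pi}\frac{(\chi/54)^3}{\ve(\chi)}\leq M(\chi)^2\leq\frac{81}{2\pi}\sup_{0<h<\chi}h^2\int_h^\chi\frac{dh'}{\ve(h')} .
\label{eq:est}
\end{equation}
\end{lemma}

\begin{pf}
From $-dh/dr\geq rw\geq4\pi r\ve/3$ we get
\begin{equation}
r^2\leq\frac3{2\pi}\int_h^\chi\frac{dh'}{\ve(h')} .
\label{eq:rad}
\end{equation}
If $h$ stayed positive, Eqs.~\eqref{eq:rad} and~\eqref{eq:low} would give $h\to0$ and $rh\to0$ as $r\to\infty$. But integrating $-dh/dr\geq\cM/r^2$ to infinity would give $rh\geq\cM(r)$. So $R<\infty$.

Since $w$ is non-increasing, $h(r_0)-h(r)\geq w(r)(r^2-r_0^2)/2$ for $r_0\leq r$. The choice $r_0=0$ gives $x\leq2(\chi-h)$. The choice $r=R$, $r_0=R/\sqrt3$ gives $M^2\leq27r_0^2h(r_0)^2$, and Eq.~\eqref{eq:rad} yields the upper bound.

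By Eq.~\eqref{eq:box}, $-r\,dh/dr\leq36x$, while $x\leq\min\{4\pi\ve(\chi)r^2/3,\,M/r\}$. Integration gives $\chi\leq54\,[4\pi\ve(\chi)M^2/3]^{1/3}$, which is the lower bound.
\end{pf}

\section{Results for Compact Stars: Comparison of Two EoS}
\label{sec:comp}

\begin{theorem}\label{th:comp}
Let $p_1,p_2$ be admissible, with $p_1/p_2$ non-decreasing in $h>0$, that is, $\kappa_1\geq\kappa_2$. Put $g=\lim_{h\to0^+}p_1/p_2$. For every $p_1$-star with central value $\chi_1$, there is a $p_2$-star with central value at most $\chi_1$ such that
\begin{equation}
M_2/R_2=M_1/R_1,\qquad M_2\geq\sqrt g\,M_1 .
\end{equation}
In particular, $\sqrt g\,\Mmax[p_1]\leq\Mmax[p_2]$. If $p_1=p_2$ near $h=0$ and $\kappa_1(\chi_1)>\kappa_2(\chi_1)$, one can take $M_2>M_1$.
\end{theorem}

The factor $\sqrt g$ is optimal, as $p_1=gp_2$ shows. The proof uses the function
\begin{equation}
B=\frac{1-x+y}{\sqrt{1-2x}},
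\end{equation}
whose level sets are Bondi's parabolas~\cite{Bondi}. With $D=(x+y)/\sqrt{1-2x}$ one has $B-D=\sqrt{1-2x}$ and $B^2=1+2y+D^2$. Let a dot denote $d/ds$, where $s=-h+\mathrm{const}$ increases outwards. Equation~\eqref{eq:tov} becomes
\[
\dot x=(1-2x)\left(\frac{\kappa y}{x+y}-1\right),\qquad
\dot y=y\left(\frac{2(1-2x)}{x+y}-\kappa\right).
\]
Since $\partial_xB=(x+y)(1-2x)^{-3/2}$ and $\partial_yB=(1-2x)^{-1/2}$, the terms with $\kappa$ cancel in $\dot B$. In the coordinates $(B,y)$, with $D=\sqrt{B^2-1-2y}$,
\begin{equation}
\dot B=F(B,y):=\frac{2y}D-D,\qquad
\dot y=y\left(\frac{2B}D-2-\kappa\right).
\label{eq:sys}
\end{equation}
The EoS enters only the second equation, with a definite sign, and
\begin{equation}
\partial_yF=3/D+2y/D^3>0 .
\label{eq:twist}
\end{equation}
These two properties give a maximum principle, so we can use the sliding method from the theory of elliptic equations~\cite{BN}.

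\medskip
\begin{pf}
{\it Step 1: sliding.} Let $B_1(h)$ belong to the given star, and $B_2(h;\chi)$ to the $p_2$-star with central value $\chi$. By Eqs.~\eqref{eq:box}, \eqref{eq:cont} and Lemma~\ref{le:est}, $B_2$ is continuous on $0\leq h\leq\chi$ and equals $1$ at $h=\chi$. Also, $B_1(h)>1$ for $h<\chi_1$. Hence, for small $\chi_0$, we have $B_2(h;\chi)<B_1(h)$ whenever $0\leq h\leq\chi\leq\chi_0$. Let $\chi^*$ be the supremum of all $\chi_0<\chi_1$ with this property. Then
\begin{equation}
B_2(h;\chi)\leq B_1(h)\qquad\text{for }0\leq h\leq\chi\leq\chi^* .
\label{eq:slide}
\end{equation}
In Steps 2 and 3 we assume $\chi^*<\chi_1$, and the index 2 refers to the star with central value $\chi^*$. The function $W=B_1-B_2\geq0$ has a zero on $[0,\chi^*]$, since otherwise $\chi^*$ could be increased. Moreover, $W(\chi^*)>0$.

{\it Step 2: no interior contact.} Put $Z=y_1-y_2$. At a zero of $W$ in $(0,\chi^*)$ we have $\dot W=0$, so $Z=0$ by Eq.~\eqref{eq:twist}. Near this point, the mean value theorem and $\kappa_1\geq\kappa_2$ give
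\begin{equation}
\dot W=a_1W+a_2Z,\qquad \dot Z\leq a_3W+a_4Z,
\label{eq:lin}
\end{equation}
with bounded coefficients and $a_2>0$. The non-negative functions $E_\pm=W+(\pm Z)_+$ vanish at the point, and satisfy $\dot E_+\leq CE_+$ and $\dot E_-\geq-CE_-$ almost everywhere nearby. By Gronwall's inequality, $E_+$ vanishes just after the point and $E_-$ just before it. The zero set of $W$ is thus open and closed in $(0,\chi^*)$. It is empty, because $W(\chi^*)>0$.

{\it Step 3: contact at the surface.} It follows that $W=0$ at $h=0$. There $y=0$, and $B$ is a strictly increasing function of $M/R$. So $M_1/R_1=M_2/R_2$. Both orbits end at the same point $(B,0)$, where $D>0$, so the first relation in Eq.~\eqref{eq:lin} holds near the surface.

As $h\to0$, we have $y_1/y_2\to gR_1^2/R_2^2$. If this limit exceeded $1$, then $Z>0$ and $\dot W\geq a_1W$ near the surface, and the positive function $W$ could not reach zero. Hence $R_2\geq\sqrt gR_1$ and $M_2\geq\sqrt gM_1$.

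Suppose that $p_1=p_2$ near $h=0$. If $M_1=M_2$, the two stars have the same surface data, and uniqueness for Eq.~\eqref{eq:tov} gives $W=0$ near the surface. Step 2 excludes this, so $M_2>M_1$.

{\it Step 4: the center.} Near $r=0$ we have $\chi-h=\frac{2\pi}3(\ve+3p)r^2+o(r^2)$ and $B=1+y+O(r^4)$. Therefore
\[
B=1+\frac{6(\chi-h)}{\kappa(\chi)+2}+o(\chi-h).
\]
If $\kappa_1(\chi_1)>\kappa_2(\chi_1)$, this rules out $\chi^*=\chi_1$ in Eq.~\eqref{eq:slide}, and the proof is complete. Otherwise, apply the case just proved to the admissible EoS $e^{\delta h}p_1$ with $\delta>0$. It has the same $g$, and $\kappa_1$ is replaced by $\kappa_1+\delta$. The central values of the resulting $p_2$-stars are at most $\chi_1$. They stay away from zero as $\delta\to0$, because $M/R\leq2\chi$. A convergent subsequence and Eq.~\eqref{eq:cont} finish the proof.
\end{pf}

The hypothesis can be checked on the number densities. If $\rho_1/\rho_2$ is non-decreasing, then
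\begin{equation}
p_1(\mu)=\int_1^\mu\rho_1\,d\mu'\leq\frac{\rho_1(\mu)}{\rho_2(\mu)}\,p_2(\mu),
\qquad\text{so}\qquad\kappa_1\geq\kappa_2 .
\label{eq:crit}
\end{equation}
The inequality is strict unless $\rho_1/\rho_2$ is constant on $(1,\mu)$.

For example, fix the EoS up to some $\mu_0>1$. Causality above $\mu_0$ means that $\rho/\mu$ is non-decreasing, and the stiffest continuation has constant $\rho/\mu$. By Eq.~\eqref{eq:crit}, this continuation has the largest maximum mass and compactness among all admissible causal ones. The Rhoades\,--\,Ruffini principle~\cite{RR,Sun} for this class is thus a special case of Theorem~\ref{th:comp}, with no numerical input.

To take limits of $\Mmax$, we must control arbitrarily high central densities. We do this by combining Eq.~\eqref{eq:slide} with the well-known spiral of the linear EoS~\cite{Heinzle}.

\begin{lemma}\label{le:win}
For each $\kappa_0\geq2$ there are $\eta,L>0$ with the following property. If an admissible EoS has $|\kappa-\kappa_0|\leq\eta$ on an interval $[H-L,H]\subset(0,\infty)$, then $\Mmax$ is attained at some $\chi\leq H$.
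\end{lemma}

\begin{pf}
Consider first Eq.~\eqref{eq:sys} with $\kappa\equiv\kappa_0$. Where $\dot B=0$, we have $2y=D^2=(B^2-1)/2$. Along this curve $B/D$ decreases strictly from $\infty$ to $\sqrt2$. So there is exactly one fixed point, at the value $B=B_0$ where $B/D=\omega:=1+\kappa_0/2$. At any zero of $\dot B$, the second derivative $\ddot B=\dot y\,\partial_yF$ has the sign of $B_0-B$. The Jacobian at the fixed point is
\[
\begin{pmatrix}-2\omega&4/D\\ D(1-\omega^2)&\omega\end{pmatrix}.
\]
Its trace is $-\omega$ and its discriminant is $16-7\omega^2<0$, so the fixed point is a focus.

For $\beta>1$, let $K_\beta$ be the compact set given by Eq.~\eqref{eq:box} and $B\geq\beta$. The vector field is smooth on it. We claim that a non-constant orbit cannot remain, for all large $s$, both in $K_\beta$ and on one side of $B=B_0$. Indeed, the critical points of $B$ would then be all strict minima or all strict maxima, so $B$ would be eventually monotonic. On the limit set of the orbit $B$ would be constant, so this set would be the fixed point. But an orbit converging to a focus crosses the line $B=B_0$ infinitely often.

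Let $b(s)$ be the function $B$ of the regular solution with $\kappa\equiv\kappa_0$, with its center at $s=0$. If $b\leq B_0$ throughout, then $b$ has no local maximum and increases from $b(0)=1$, contrary to the claim. So we can fix $s_1$ and $\beta$ with $b(s_1)>\beta>B_0$.

Suppose now that the lemma fails for a sequence of EoS with $\eta_i\to0$, $L_i\to\infty$ and end points $H_i$. The function $M(\chi)$ is continuous and tends to zero as $\chi\to0$, so it has a maximum on $(0,H_i]$. Each EoS must then have a star that is heavier than this maximum. Call its profile $B^{(i)}$, and apply Steps 1--3 to it with $p_1=p_2$. The star with central value $\chi^*$ is at least as heavy, trivially so if $\chi^*=\chi_1$. Hence $\chi^*>H_i$, and Eq.~\eqref{eq:slide} gives
\[
B^{(i)}(h)\geq B_2(h;h+s_1)\qquad\text{for }H_i-L_i+1\leq h\leq H_i-s_1 .
\]
After normalizing the central pressure to $1$, Eq.~\eqref{eq:cont} shows that the right-hand side tends to $b(s_1)$ uniformly. The orbits therefore stay in $K_\beta$ on intervals whose lengths tend to infinity. After a shift of $s$, a subsequence converges by the Arzel\`a\,--\,Ascoli theorem to an orbit with $\kappa\equiv\kappa_0$ that stays in $K_\beta$ for all $s\geq0$. As $\beta>B_0$, this contradicts the claim.
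\end{pf}

\begin{lemma}\label{le:conv}
Let $p_i$ and $p$ be admissible, with common constants in Eq.~\eqref{eq:low}. Suppose that $(p_i,\ve_i)\to(p,\ve)$ locally uniformly, and that the function $\kappa$ of $p$ has a finite limit as $h\to\infty$. Then, for large $i$, all maximum masses are attained in one compact interval of $\chi>0$, and $\Mmax[p_i]\to\Mmax[p]$.
\end{lemma}

\begin{pf}
Let $\kappa_0$ be the limit, and choose a window $[H-L,H]$ on which $|\kappa-\kappa_0|\leq\eta/2$. Lemma~\ref{le:win} applies with this window to $p$, and to $p_i$ for large $i$. By Lemma~\ref{le:est}, $M_i(\chi)^2\leq C\chi^{3-\nu}$ for $\chi\leq1$, uniformly in $i$, while $M_i(1)\to M(1)>0$. This excludes small $\chi$. On the remaining interval $M_i\to M$ uniformly, by Eq.~\eqref{eq:cont}.
\end{pf}

\section{Results for Compact Stars: Maximum Mass with Many Flavors}
\label{sec:kk}

We return to the spectrum~\eqref{eq:spec}. With $k=\sqrt{\mu^2-1}$,
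\begin{equation}
\rho=\frac{k^3}{3\pi^2}\,\Phi_n(\lambda k),\qquad
\Phi_n(z)=\sum_j\left(1-|j|^2/z^2\right)_+^{3/2}.
\end{equation}
Counting the terms and comparing the sum with an integral gives
\begin{equation}
\gamma_dz^d\leq\Phi_\infty(z)\leq(1+z)^d,\qquad
\lim_{z\to\infty}\Phi_\infty(z)/z^d=\gamma_d .
\label{eq:weyl}
\end{equation}
Here $\gamma_d=\int_{[0,\infty)^d}(1-|u|^2)_+^{3/2}du$, so $\gamma_1=3\pi/16$ and $\gamma_2=\pi/10$. As $h\to\infty$, we thus have $\kappa\to4$ for finite $n$ and $\kappa\to4+d$ for $n=\infty$. By Lemma~\ref{le:win}, $\Mmax(n,\Rc)$ is always attained.

Let $k_*$ be the smallest central Fermi momentum at which the one-flavor star has mass $\MOV$, and put $R_*=1/(k_*\widehat m)$.

\begin{theorem}\label{th:sat}
{\rm(a)} For any spectrum in Eq.~\eqref{eq:eos}, adding states at least as heavy as all those present cannot raise $\Mmax$. In particular, $\Mmax\leq\MOV$, and for $d=1$ the mass $\Mmax(n,\Rc)$ is non-increasing in $n$.

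{\rm(b)} For all $d$ and $1\leq n\leq\infty$, the equality $\Mmax(n,\Rc)=\MOV$ holds if and only if $\Rc\leq R_*$.

{\rm(c)} There is a constant $\Lambda_d$ such that $\Mmax(n,\Rc)=\Mmax(\infty,\Rc)$ whenever $n\geq\Lambda_d\,\widehat m\Rc$.
\end{theorem}

\begin{pf}
(a) Let $i$ label a state already present and $j$ an added one. For $\mu>m_j$, the ratio of their densities is $[(\mu^2-m_i^2)/(\mu^2-m_j^2)]^{3/2}$, which is non-increasing. Summing over $i$, inverting, and summing over $j$ shows that $\rho_{\rm new}/\rho_{\rm old}$ is non-decreasing. Equation~\eqref{eq:crit} and Theorem~\ref{th:comp} apply with $g\geq1$.

(b) Excited states are present exactly where $k>1/\lambda$. If $\Rc\leq R_*$, the heaviest one-flavor star contains none, so it is also a star of the tower. Now let $\Rc>R_*$, and take a heaviest star of the tower. If it contains no excited states, it is a one-flavor star with central momentum below $k_*$, so $M<\MOV$. If it contains some, Eq.~\eqref{eq:crit} is strict at the center, and the last part of Theorem~\ref{th:comp} gives $M<\MOV$.

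(c) By (b) we may assume $\Rc\geq R_*$. For $n=\infty$, Eq.~\eqref{eq:weyl} shows that $\rho/(\lambda^d\mu^{3+d})$ is bounded and tends to $\gamma_d/3\pi^2$ as $\mu\to\infty$, uniformly in this range of $\Rc$. So $\kappa\to4+d$ uniformly, and one window $[H-L,H]$ in Lemma~\ref{le:win} serves for all these $\Rc$. If $n\geq e^H\lambda$, the truncated and the full EoS agree for $h\leq H$. The lemma applies to both, so their maxima coincide.
\end{pf}

Oppenheimer and Volkoff~\cite{OV} located their maximum at $k_*\approx\sinh(3/4)$. For $\widehat m=940$~MeV, this makes $R_*$ about a quarter of a fermi, independently of $n$ and $d$. We turn next to large $\Rc$.

\begin{theorem}\label{th:dip}
For fixed $d$ and $1\leq n<\infty$, as $\lambda=\widehat m\Rc\to\infty$,
\begin{equation}
\Mmax(n,\Rc)=\frac{\MOV}{(n+1)^{d/2}}\left[1-\frac{d\,n(2n+1)}{6\lambda^2}+O(\lambda^{-3})\right].
\label{eq:dip}
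\end{equation}
Hence $\Mmax$ is not monotonic in $\Rc$. It has a global minimum at a finite radius, strictly below its large-$\Rc$ plateau.
\end{theorem}

\begin{pf}
There are $N=(n+1)^d$ states, with mean squared mass
\[
\bar m^2=1+\frac{d\,n(2n+1)}{6\lambda^2}.
\]
The function $f(t)=(\mu^2-t)_+^{3/2}$ satisfies $|f(t)-f(\bar t)-f'(\bar t)(t-\bar t)|\leq|t-\bar t|^{3/2}$. Put $\bar t=\bar m^2$ and sum over $t=m_j^2$. The linear terms cancel. On bounded ranges of $\mu$, the functions $\rho$, $p$ and $\ve$ thus differ by $O(\lambda^{-3})$ from those of $N$ flavors of mass $\bar m$.

That gas has maximum mass $\MOV/(\sqrt N\bar m^2)$, attained at the central chemical potential $\bar m\sqrt{1+k_*^2}$. The tower converges to $N$ flavors of mass $1$, so Lemma~\ref{le:conv} places its maximum in a fixed compact range of $\chi$ as well. On a compact range containing both maxima the radii are uniformly bounded, and by Eq.~\eqref{eq:cont} the two functions $M(\chi)$ differ by $O(\lambda^{-3})$. Expanding $1/\bar m^2$ gives Eq.~\eqref{eq:dip}.

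Finally, $\Mmax$ is continuous in $\Rc$ by Lemma~\ref{le:conv}. It equals $\MOV$ for small $\Rc$ and approaches a smaller limit from below, so it attains a minimum.
\end{pf}

The pressure at fixed $\mu$ is non-decreasing in $\Rc$. Theorem~\ref{th:dip} therefore also shows that the monotonic ratio in Theorem~\ref{th:comp} cannot be replaced by the condition $p_1\geq p_2$.

The next result covers all $n$ and $\Rc$ together. We write $X\asymp Y$ if $X/Y$ lies between two positive constants that depend only on $d$.

\begin{theorem}\label{th:scale}
Uniformly in $0\leq n\leq\infty$ and $\Rc>0$,
\begin{equation}
\frac{\Mmax(n,\Rc)}{\MOV}\asymp(1+n)^{-d/2}+(1+\lambda)^{-\min(d,3)/2}.
\label{eq:scale}
\end{equation}
For $d=1$ and $d=2$, the product $\lambda^{d/2}\Mmax(\infty,\Rc)$ converges as $\lambda\to\infty$. Its limit is the maximum mass of the EoS with $\rho=k^4/16\pi$ and $\rho=k^5/30\pi$, respectively.
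\end{theorem}

\begin{pf}
At most $(1+\min(n,z))^d$ terms of $\Phi_n(z)$ are non-zero, and none exceeds $1$. A term is at least $(3/4)^{3/2}$ if all components of $j$ are at most $z/(2\sqrt d)$. Hence $\Phi_n(z)\asymp(1+\min(n,z))^d$.

We have $\ve\asymp\mu\rho$, and $h\asymp k^2$ for $k\leq1$. Since $\Phi_n$ is non-decreasing,
\[
h^2\int_h^\infty\frac{dh'}{\ve(h')}\leq
\frac{Ch^2}{\Phi_n(\lambda k)}\int_h^\infty\frac{e^{-h'}dh'}{(e^{2h'}-1)^{3/2}}
\leq C'\,\frac{\min(k,1)^3}{\Phi_n(\lambda k)} .
\]
For $k\leq1$ we also have $h^3/\ve\asymp k^3/\Phi_n(\lambda k)$. The two sides of Eq.~\eqref{eq:est} now give
\[
\Mmax^2\asymp S:=\sup_{0<k\leq1}\frac{k^3}{(1+\min(n,\lambda k))^d}.
\]
Put $q=\min(d,3)$ and $T=\max\{(1+n)^{-d},(1+\lambda)^{-q}\}$. The choices $k=1$ and $k=1/(1+\lambda)$ give $S\geq2^{-d}T$. For $k\leq1$ we have $(1+\lambda k)^d\geq[(1+\lambda)k]^q$, which gives $S\leq T$. This proves Eq.~\eqref{eq:scale}.

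For $n=\infty$, Eq.~\eqref{eq:weyl} shows that $\lambda^{-d}\rho$ tends to $\gamma_dk^{3+d}/3\pi^2$ from above. The convergence is locally uniform, since the functions are monotonic in $\mu$ and the limit is continuous. For $d\leq2$, condition~\eqref{eq:low} holds uniformly with $\nu=(3+d)/2<3$. Lemma~\ref{le:conv} then applies to the EoS $\lambda^{-d}p$, whose maximum mass is $\lambda^{d/2}\Mmax$.
\end{pf}

The large-$\Rc$ plateaus of Ref.~\cite{Karsai} are thus caused by the truncation: the full five-dimensional tower has $\Mmax\propto\Rc^{-1/2}$ at large $\Rc$. The exponent stops growing at $d=3$ because dilute stars near the first excitation threshold, $k\sim1/\lambda$, already have masses of order $\lambda^{-3/2}$. Kan and Shiraishi~\cite{Kan} saw a related change in their model, where only the lowest excitation was present in the heaviest stars for $d\geq3$.

Lastly, we include the repulsive potential $U=\xi\rho$ of Refs.~\cite{Horvath1,Horvath2}, with $\rho$ the total density. Let $\rho_0$ and $p_0$ denote the functions in Eq.~\eqref{eq:eos}. The interacting EoS is
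\begin{equation}
\rho=\rho_0(\bar\mu),\qquad \mu=\bar\mu+\xi\rho,\qquad p=p_0(\bar\mu)+\tfrac12\xi\rho^2 .
\end{equation}
It is admissible, since $0\leq d\rho/d\mu\leq1/\xi$, the difference $\ve-p$ is that of the free gas at $\bar\mu$, and $\rho$ is of order $h^{3/2}$ for small $h$.

\begin{theorem}\label{th:int}
Fix $d$ and $\xi>0$. As $n,\Rc\to\infty$, in any order, $\Mmax$ tends to the maximum mass of the polytrope $p=\xi\rho^2/2$, $\ve=\rho+p$. The supremum of $M/R$ over all stars, all $n$ and all $\Rc$ equals the supremum of $M/R$ for this polytrope.
\end{theorem}

\begin{pf}
The polytrope has $\rho_\infty=(\mu-1)/\xi$ and $\kappa=2\mu/(\mu-1)$, which tends to $2$. As $n,\Rc\to\infty$, we have $\rho_0(\bar\mu)\to\infty$ for each $\bar\mu>1$. At fixed $\mu$ this forces $\bar\mu\to1$, so $\rho\to\rho_\infty$, locally uniformly by monotonicity. Adding states lowers $\bar\mu$ and raises $\rho$ at fixed $\mu$, so the one-flavor case supplies common constants in Eq.~\eqref{eq:low}. Lemma~\ref{le:conv} gives the first statement.

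The function $\rho_0$ is convex and $\rho_0(1)=0$, so $\rho_0/(\bar\mu-1)$ is non-decreasing. Hence so is $\rho/\rho_\infty=\xi\rho_0/(\bar\mu-1+\xi\rho_0)$. By Eq.~\eqref{eq:crit} and Theorem~\ref{th:comp}, every star has the compactness of some polytropic star. Conversely, by Eq.~\eqref{eq:cont}, every polytropic star is a limit of stars of the tower.
\end{pf}

With the published maximum mass of this polytrope~\cite{Cook}, the limit is about $0.164\,G^{-3/2}\widehat m^{-1}\sqrt{\xi/2}$ in physical units. For neutrons and $\xi=1$~GeV\,fm$^3$ this is $2.3M_\odot$. The value refers to a surface at $p=0$, whereas Ref.~\cite{Horvath1} stops the integration at a positive pressure.

\section{Summary}
\label{sec:summary}

A monotonic ratio of two pressures, as functions of the chemical potential, orders the masses of relativistic stars at equal compactness. For the non-interacting Kaluza\,--\,Klein star we obtained $\Mmax\leq\MOV$, with equality exactly for $\Rc\leq R_*$. At finite $n$, the maximum mass passes through a minimum and approaches $\MOV/(n+1)^{d/2}$ from below. The infinite-flavor value is reached exactly once $n$ exceeds a fixed multiple of $\widehat m\Rc$, and it decays as $\Rc^{-\min(d,3)/2}$. A linear repulsive potential replaces this decay by a positive limit.

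The results assume a constant compactification radius and an EoS without density jumps. For $d\geq3$ we determined the exponent of the decay, but not its coefficient.

\end{document}
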